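\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1.3in, bottom=1.3in, left=1.3in, right=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand*{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}

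\begin{document}

\title[Nested Hilbert schemes on singular surfaces]{Nested Hilbert schemes of points characterize rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nested Hilbert scheme, smoothability, rational double point, McKay correspondence}

\begin{abstract}
On a complex surface with rational double points, the Hilbert scheme of nested pairs of finite subschemes is shown to be irreducible for all lengths. No other normal surface has this property. Without normality, the only further singularities allowed are normal crossings and pinch points.
\end{abstract}
\maketitle

This article determines the complex surfaces on which any two finite subschemes $Z\subset W$ can be smoothed together. Throughout, a \emph{surface} is an integral quasi-projective scheme of dimension $2$ over $\C$. We write $\Hilb^{d,e}(X)$ for the nested Hilbert scheme of pairs $Z\subset W\subset X$ of lengths $d\le e$, so that $\Hilb^{0,e}(X)=\Hilb^{e,e}(X)=\Hilb^e(X)$.

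For a smooth surface, $\Hilb^e(X)$ is irreducible by Fogarty's theorem (\cite{F68}). Gangopadhyay, Rasul and Sebastian proved the same for $\Hilb^{d,e}(X)$ (\cite{GRS}), while longer chains can give reducible schemes (\cite{RT, RS, GGGL}). For singular surfaces the basic result is due to Zheng: if $X$ has at worst rational double points, then $\Hilb^e(X)$ is irreducible of dimension $2e$ (\cite{Z17}). Craw, Gammelgaard, Gyenge and Szendr\H{o}i approached this theorem through quiver varieties (\cite{CGGS}). Craw and Yamagishi completed that approach, showing that $\Hilb^e(X)_{\mathrm{red}}$ is normal with canonical singularities (\cite{CY}). In the negative direction, $\Hilb^e(X)$ is reducible for large $e$ on the cone over a twisted cubic (\cite{Z17}), on cones of degree at least $5$ (\cite{MP13}), and on hypersurfaces with a point of multiplicity at least $5$ (\cite{GL}). Both \cite[Section 5]{Z17} and \cite[Remark 1.1]{GL} raise the possibility that irreducibility characterizes rational double points.

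We extend Zheng's theorem to nested pairs, and we show that in this stronger form it does have a converse.

\begin{introthm}[Theorem \ref{main}]\label{A}
Let $X$ be a surface with at worst rational double points. Then $\Hilb^{d,e}(X)$ is irreducible of dimension $2e$ for all $0\le d\le e$.
\end{introthm}

The case $d=0$ is Zheng's theorem, which our proof does not use. We do use the smooth case from \cite{GRS}. Recall that a \emph{normal crossing point} and a \emph{pinch point} are the singularities with formal equations $z^2=y^2$ and $z^2=xy^2$ in three-space.

\begin{introthm}[Theorem \ref{classification}]\label{B}
Let $X$ be any surface.
\begin{enumerate}
\item If every singular point of $X$ is a rational double point, a normal crossing point or a pinch point, then $\Hilb^{d,e}(X)$ is irreducible of dimension $2e$ for all $0\le d\le e$.
\item Otherwise there is a constant $C$ such that $\Hilb^{d,e}(X)$ is reducible whenever $d\ge C$ and $e-d\ge C$.
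\end{enumerate}
In particular, a normal surface has only rational double points if and only if all the schemes $\Hilb^{d,e}(X)$ are irreducible.
\end{introthm}

Theorem \ref{A} is also optimal in the length of the chain, because every singular surface has a reducible Hilbert scheme of nested triples (Corollary \ref{triples}).

We do not classify the surfaces for which the unnested schemes $\Hilb^e(X)$ are all irreducible. The dimension counts behind Theorem \ref{B} have no unnested analogue in general. Indeed, the dimension statement in Zheng's theorem holds well beyond rational singularities. Call a hypersurface singularity \emph{ordinary} if its projectivized tangent cone is a smooth plane curve.

\begin{introthm}[Theorem \ref{ordinary}]\label{C}
Let $X$ be a surface with only ordinary hypersurface singularities. Then $\dim\Hilb^e(X)=2e$ for all $e$ if and only if all the multiplicities are at most $4$. In that case $\Hilb^e(X)$ has exactly one component of dimension $2e$.
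\end{introthm}

To prove Theorem \ref{A} we pass from $\A^2/\Gamma$ to $\Gamma$-invariant ideals on $\A^2$ whose quotients are multiples of the regular representation. For a single ideal this is the strategy of \cite{CGGS}. The new point is that two nested ideals can be lifted in this way at the same time (Proposition \ref{lifting}). On $\A^2$, the pairs supported at the origin move in at most $d+e$ dimensions, while a count of equations gives at least $d+e+1$ dimensions at every point when $d<e$.

Section 1 fixes notation and recalls some facts on equivariant modules. Section 2 contains the lifting result and the count of equations, and Theorem \ref{A} follows in Section 3. In Section 4 we deduce a description of $\Hilb^{d,d+1}(X)$ and treat the two non-normal singularities. Section 5 deals with all other singularities and completes the proofs of Theorems \ref{B} and \ref{C}.

\section{Preliminaries}

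\subsection{Nested Hilbert schemes and smoothability}
In this subsection $X$ is a reduced quasi-projective scheme of pure dimension $2$. For $0\le d_1\le\dots\le d_\ell=e$, the scheme $\Hilb^{d_1,\dots,d_\ell}(X)$ parameterizes chains $Z_1\subset\dots\subset Z_\ell\subset X$ of finite subschemes of these lengths. The chains with $Z_\ell$ reduced form an open subset of pure dimension $2e$, in which the chains supported on the smooth locus are dense. This open subset is irreducible if $X$ is.

\begin{defn}
A chain is \emph{smoothable} if it lies in the closure of this open subset.
\end{defn}

Thus, for a surface, the nested Hilbert scheme is irreducible if and only if all its points are smoothable, and it then has dimension $2e$. Every chain is the disjoint union of its \emph{local pieces}, each supported at a single point.

\begin{lemma}\label{local}
A chain is smoothable if and only if all its local pieces are. Whether a chain supported at $p$ is smoothable depends only on the ring $\widehat{\OO}_{X,p}$ and the corresponding chain of ideals in it.
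\end{lemma}

\begin{proof}
A chain is smoothable if and only if it has a flat deformation in $X$ over $\C[[t]]$ with reduced generic fiber. A finite $\C[[t]]$-algebra is a product of complete local rings. Hence such a deformation is the same as a deformation of each local piece, and its generic fiber is reduced exactly when those of the pieces are. By completeness and Nakayama's lemma, a deformation of the piece at $p$ is the same as a chain of quotients of $\widehat{\OO}_{X,p}[[t]]$ that are finite and flat over $\C[[t]]$ and lift the given quotients.
\end{proof}

By \cite{GRS}, the scheme $\Hilb^{d,e}(S)$ is irreducible for every smooth projective surface $S$ and all $d\le e$. Together with Lemma \ref{local}, this gives the following.

\begin{theorem}[\cite{GRS}]\label{smooth}
Every pair $Z\subset W$ supported on the smooth locus of $X$ is smoothable.
\end{theorem}

\subsection{Equivariant modules}
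Let $\Gamma\subset\mathrm{SL}_2(\C)$ be a nontrivial finite subgroup. It acts on $P=\C[u,v]$, and we put $R=P^\Gamma$, $\n=(u,v)$ and $P_1=\C u\oplus\C v$. The complete local rings of rational double points are the completions of these rings $R$ at the origin.

Let $\rho_0,\dots,\rho_n$ be the irreducible representations of $\Gamma$, with $\rho_0$ trivial. Denote their classes in the representation ring by $\alpha_0,\dots,\alpha_n$, and the class of the regular representation $\C\Gamma$ by $\delta$. We write a general class as $\beta=\sum\beta_i\alpha_i$. Consider the bilinear form
\[
([V],[V'])=2\dim\Hom_\Gamma(V,V')-\dim\Hom_\Gamma(P_1\otimes V,V').
\]
By the McKay correspondence (\cite{M80}), its matrix is the Cartan matrix of an extended Dynkin diagram of type $ADE$. So the form is symmetric and positive semidefinite with radical $\mathbb{Z}\delta$, and it is positive definite on $\Lambda=\bigoplus_{i\ge1}\mathbb{Z}\alpha_i$. Also $(\alpha_i,\alpha_i)=2$, which says that $\rho_i$ does not occur in $P_1\otimes\rho_i$.

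Let $S_i$ be $\rho_i$, regarded as an equivariant $P$-module killed by $\n$. For a finitely generated equivariant $P$-module $N$, let $t_i(N)$ and $s_i(N)$ be the multiplicities of $\rho_i$ in $N/\n N$ and in $(0:_N\n)$. Thus $N$ has $S_i$ as a quotient if $t_i(N)>0$, and as a submodule if $s_i(N)>0$.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item If $N$ has finite length, then $t_i(N)+s_i(N)\ge([N],\alpha_i)$.
\item If $K\subset P^{\oplus r}$ is an invariant submodule of finite colength, then
\[
s_i(P^{\oplus r}/K)-t_i(K)=([P^{\oplus r}/K],\alpha_i)-r_i,
\]
where $r_0=r$ and $r_i=0$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\wedge^2P_1$ is trivial, the groups $\Tor^P_j(N,\C)$ are computed by the equivariant Koszul complex $N\to P_1\otimes N\to N$. Taking the multiplicity of $\rho_i$ in its Euler characteristic gives
\[
t_i(N)-\dim\Hom_\Gamma\bigl(\rho_i,\Tor_1^P(N,\C)\bigr)+s_i(N)=([N],\alpha_i).
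\]
This proves (1). For (2), take $N=P^{\oplus r}/K$ and use the exact sequence
\[
0\to\Tor_1^P(N,\C)\to K/\n K\to\rho_0^{\oplus r}\to N/\n N\to0. \qedhere
\]
\end{proof}

Let $L_r(\beta)$ be the projective scheme of invariant submodules $K\subset P^{\oplus r}$ such that $P^{\oplus r}/K$ has class $\beta$ and is supported at the origin. The next bound comes from the work of Lusztig and Nakajima (\cite{L91, N94}). We include the usual inductive argument.

\begin{lemma}\label{lagrangian}
If $L_r(\beta)$ is nonempty, then $\dim L_r(\beta)\le r\beta_0-\frac12(\beta,\beta)\le r\beta_0$.
\end{lemma}

\begin{proof}
Put $D(\beta)=r\beta_0-\frac12(\beta,\beta)$. We use induction on the colength, the case $\beta=0$ being trivial. For $\beta\ne0$, the scheme $L_r(\beta)$ is covered by finitely many locally closed subsets, on each of which some $s_i(P^{\oplus r}/K)$ has a constant value $s>0$. On such a subset define $K'\supset K$ by requiring $K'/K\cong S_i^{\oplus s}$. This gives a morphism $K\mapsto K'$ to $L_r(\beta-s\alpha_i)$.

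As $\rho_i$ does not occur in $P_1\otimes\rho_i$, a module whose composition factors are all $S_i$ is killed by $\n$. Hence $s_i(P^{\oplus r}/K')=0$, and Lemma \ref{koszul} gives $t_i(K')=r_i-(\beta,\alpha_i)+2s$. The fiber over $K'$ therefore lies in a Grassmannian of dimension
\[
s\bigl(t_i(K')-s\bigr)=sr_i-s(\beta,\alpha_i)+s^2=D(\beta)-D(\beta-s\alpha_i). \qedhere
\]
\end{proof}

\begin{cor}\label{punctual}
The quotients of $R^{\oplus r}$ of length $e$ supported at the origin form a family of dimension at most $re$.
\end{cor}

\begin{proof}
The kernel $K_0$ of such a quotient equals $K^\Gamma$ for $K=PK_0$, and $K$ lies in one of finitely many $L_r(\beta)$ with $\beta_0=e$. Taking invariants is exact and commutes with base change, so $K\mapsto K^\Gamma$ is a morphism. Now apply Lemma \ref{lagrangian}.
\end{proof}

\section{Lifting and deforming nested ideals}

Let $H_\Gamma^{d,e}$ be the reduced scheme of pairs of invariant ideals $J\subset I\subset P$ with $[P/I]=d\delta$ and $[P/J]=e\delta$. It is a closed subset of a nested Hilbert scheme of $\A^2$. Taking invariants defines a morphism
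\[
q\colon H_\Gamma^{d,e}\longrightarrow\Hilb^{d,e}(\A^2/\Gamma),\qquad (J\subset I)\longmapsto(J^\Gamma\subset I^\Gamma).
\]
In this section we show that $q$ is surjective, and we bound the dimensions of the components of its source from below.

\begin{prop}\label{lifting}
The morphism $q$ is surjective.
\end{prop}

\begin{proof}
Let $\mathfrak{b}\subset\mathfrak{a}\subset R$ be ideals of colengths $e$ and $d$. Call a pair of invariant ideals $J\subset I\subset P$ a \emph{lift} if $J^\Gamma=\mathfrak{b}$ and $I^\Gamma=\mathfrak{a}$. One lift is $\mathfrak{b}P\subset\mathfrak{a}P$. The ideals in any lift have finite colength, and the classes
\[
\epsilon(I)=[P/I]-d\delta,\qquad \epsilon(J)=[P/J]-e\delta
\]
lie in $\Lambda$. We must find a lift for which both classes vanish.

Let $K$ be $I$ or $J$, and let $i\ge1$. By Lemma \ref{koszul} we have $s_i(P/K)-t_i(K)=(\epsilon(K),\alpha_i)$. This allows two moves, neither of which changes $K^\Gamma$.
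\begin{itemize}
\item If $(\epsilon(K),\alpha_i)>0$, we can \emph{enlarge} $K$ to an ideal $K'$ with $K'/K\cong S_i$. Then $\epsilon(K')=\epsilon(K)-\alpha_i$.
\item If $(\epsilon(K),\alpha_i)<0$, we can \emph{shrink} $K$ to an ideal $K'$ with $K/K'\cong S_i$. Then $\epsilon(K')=\epsilon(K)+\alpha_i$.
\end{itemize}
For $\beta\in\Lambda$ put $|\beta|=\sum|\beta_i|$. If $\beta\ne0$, then $\sum\beta_i(\beta,\alpha_i)=(\beta,\beta)>0$. So for some $i\ge1$ the integers $\beta_i$ and $(\beta,\alpha_i)$ are both positive or both negative.

\emph{Step 1: there is a lift with $\epsilon(I)=\epsilon(J)$.} Choose a lift that minimizes $|\tau|$, where
\[
\tau=\epsilon(J)-\epsilon(I)=[I/J]-(e-d)\delta .
\]
Suppose that $\tau\ne0$, and choose $i$ as above.

Assume first that $\tau_i$ and $(\tau,\alpha_i)$ are positive. By Lemma \ref{koszul}(1), $I/J$ has $S_i$ as a quotient or as a submodule. Accordingly, replace $I$ by the kernel of $I\to S_i$, or replace $J$ by the preimage of $S_i$ in $I$. The result is a lift with $\tau-\alpha_i$ in place of $\tau$.

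Assume next that $\tau_i$ and $(\tau,\alpha_i)$ are negative. Then $(\epsilon(J),\alpha_i)<(\epsilon(I),\alpha_i)$, so the left side is negative or the right side is positive. Hence we can shrink $J$ or enlarge $I$. Either move preserves the inclusion and replaces $\tau$ by $\tau+\alpha_i$.

In both cases $|\tau|$ drops, which is a contradiction.

\emph{Step 2: there is a lift with $\epsilon(I)=\epsilon(J)=0$.} Among the lifts with $\epsilon(I)=\epsilon(J)=\epsilon$, choose one that minimizes $|\epsilon|$. Suppose that $\epsilon\ne0$, and again choose $i$ as above.

Assume that $\epsilon_i$ and $(\epsilon,\alpha_i)$ are positive, so that both ideals can be enlarged. Enlarge $J$ to $J'$. If $J'\subset I$, let $I'$ be any enlargement of $I$. Otherwise $J'\cap I=J$, because $S_i$ is simple, and $I'=I+J'$ is an enlargement of $I$. In either case $J'\subset I'$ is a lift with both classes equal to $\epsilon-\alpha_i$.

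Assume that $\epsilon_i$ and $(\epsilon,\alpha_i)$ are negative, so that both ideals can be shrunk. Shrink $I$ to $I'$. If $J\subset I'$, shrink $J$ to $J'$ in any way. Otherwise put $J'=J\cap I'$, so that $J/J'\cong I/I'\cong S_i$. In either case $J'\subset I'$ is a lift with both classes equal to $\epsilon+\alpha_i$.

Once more this contradicts minimality, so $\epsilon=0$.
\end{proof}

The next proof uses an equivariant form of the description of nested ideals by matrices in a parabolic subalgebra (\cite{BE, FJ}). As in \cite[Chapter 2]{N99}, we add an auxiliary covector which turns out to vanish. Its only purpose is to improve the count of equations.

\begin{prop}\label{lower}
If $d<e$, every irreducible component of $H_\Gamma^{d,e}$ has dimension at least $d+e+1$.
\end{prop}

\begin{proof}
Let $V=(\C\Gamma)^{\oplus e}$, fix a subrepresentation $N\cong(\C\Gamma)^{\oplus(e-d)}$, and let $\p\subset\End_\C(V)$ be the algebra of endomorphisms that preserve $N$. As a representation, $\p\cong\End_\C(N)\oplus\Hom_\C(V/N,V)$ is a multiple of $\C\Gamma$. So if $c=\dim\p^\Gamma$, then $\dim\Hom_\Gamma(P_1,\p)=2c$.

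Consider the triples
\[
(B,\xi,\eta)\in\Hom_\Gamma(P_1,\p)\times V^\Gamma\times\bigl((V/N)^*\bigr)^\Gamma .
\]
They form a vector space of dimension $2c+e+d$. Write $B_1=B(u)$ and $B_2=B(v)$. Let $U$ be the locally closed subset where $\xi$ generates $V$ under $B_1$ and $B_2$, and where
\begin{equation}\label{adhm}
[B_1,B_2]+\xi\otimes\eta=0 .
\end{equation}
Since $\Gamma\subset\mathrm{SL}_2(\C)$, the left side always lies in $\p^\Gamma$. Its restriction to $N$ is a commutator, so it has trace zero. As $N\ne0$, the trace on $N$ is a nonzero functional on $\p^\Gamma$. Thus \eqref{adhm} amounts to $c-1$ equations, and every component of $U$ has dimension at least $c+d+e+1$.

We recall why $\eta=0$ at every point of $U$. It suffices to prove that $\eta(w\xi)=0$ for each word $w$ in $B_1,B_2$, and we use induction on the length $k$ of $w$. By \eqref{adhm} and the induction hypothesis, $\eta\circ w$ does not change when two adjacent letters are exchanged. We may therefore replace $w$ by its symmetrization, which is a linear combination of powers $A^k$ with $A\in\C B_1+\C B_2$. For these,
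\[
\eta(A^k\xi)=-\tr\bigl(A^k[B_1,B_2]\bigr)=0 .
\]

So $B_1$ and $B_2$ commute on $U$. We obtain a morphism $U\to H_\Gamma^{d,e}$ by setting
\[
J=\{f\in P: f(B_1,B_2)\xi=0\},\qquad I=\{f\in P: f(B_1,B_2)\xi\in N\}.
\]
The fiber over a pair $J\subset I$ is the set of $\Gamma$-isomorphisms $P/J\cong V$ that carry $I/J$ to $N$. This set is nonempty, and it is a single free orbit of the group of units of $\p^\Gamma$, which has dimension $c$.

Let $T$ be a component of $H_\Gamma^{d,e}$, and remove from it the other components. The preimage of what remains is a nonempty open subset of $U$ of dimension $\dim T+c$. Hence $\dim T\ge d+e+1$.
\end{proof}

\section{The nested Hilbert schemes of surfaces with rational double points}

\begin{theorem}\label{main}
Let $X$ be a surface with at worst rational double points. Then $\Hilb^{d,e}(X)$ is irreducible of dimension $2e$ for all $0\le d\le e$.
\end{theorem}

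\begin{proof}
We must show that every pair is smoothable. By Lemma \ref{local} and Theorem \ref{smooth} we may take $X=\A^2/\Gamma$. We use induction on $e$, the case $e=0$ being trivial. Since $\Hilb^{e,e}(X)=\Hilb^{0,e}(X)$, we may also assume that $d<e$.

Let $H_0\subset H_\Gamma^{d,e}$ be the closed set of pairs for which $P/J$ is supported at the origin. It embeds in $L_1(d\delta)\times L_1(e\delta)$, so $\dim H_0\le d+e$ by Lemma \ref{lagrangian}. By Proposition \ref{lower}, the complement of $H_0$ is dense in $H_\Gamma^{d,e}$.

Let $Z\subset W$ be the image under $q$ of a point of this complement. The support of $W$ is the image of the support of $P/J$, so it contains a smooth point of $X$. Hence the piece of $W$ at the singular point has length less than $e$, and the piece of the pair at that point is smoothable by induction. The other pieces are smoothable by Theorem \ref{smooth}. So $Z\subset W$ is smoothable by Lemma \ref{local}.

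The smoothable locus is closed, so it contains the whole image of $q$. By Proposition \ref{lifting} it is all of $\Hilb^{d,e}(X)$.
\end{proof}

\section{Consequences of irreducibility}

The first consequence is familiar for smooth surfaces (\cite{ES98}).

\begin{cor}
Let $X$ be a surface with at worst rational double points. Then $\Hilb^{d,d+1}(X)_{\mathrm{red}}$ is the blow-up of $\Hilb^d(X)_{\mathrm{red}}\times X$ along the universal subscheme.
\end{cor}

\begin{proof}
Let $\mathcal{I}$ be the universal ideal on $\Hilb^d(X)\times X$. To give $W\supset Z$ with one more point is to give a length one quotient of $I_Z$, and the same holds in families. So $\Hilb^{d,d+1}(X)=\mathrm{Proj}(\mathrm{Sym}\,\mathcal{I})$. The blow-up is an integral closed subscheme of it of dimension $2d+2$. By Theorem \ref{main} it is the underlying reduced scheme.
\end{proof}

Normal crossing points and pinch points are the limits of the series $A_n$ and $D_n$, and we now pass to the limit in Theorem \ref{main}. Let $f=z^2-y^2$ or $f=z^2-xy^2$. Given $e$, fix $N\ge\max(e,3)$ and put
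\[
X_t=\{f+tx^N=0\}\subset\A^3 .
\]
For $t\ne0$, the only singularity of $X_t$ is a point of type $A_{N-1}$ or $D_{N+1}$ at the origin. The singular locus of $X_0$ is the $x$-axis, and each point of this line is a normal crossing point or a pinch point. The subschemes of $X_t$ of length at most $e$ supported at the origin do not depend on $t$, since $x^N$ vanishes on all of them.

\begin{lemma}\label{boundary}
For $e\ge1$, the pairs in $\Hilb^{d,e}(X_0)$ whose support meets the singular line form a set of dimension at most $2e-1$.
\end{lemma}

\begin{proof}
Fix a point $p$ of the line. By Corollary \ref{punctual} and the comparison above, the subschemes of length $k\le e$ supported at $p$ form a family of dimension at most $k$.

We claim that the pairs of lengths $d'\le e'$ supported at $p$, where $1\le e'\le e$, form a family of dimension at most $2e'-2$. This is clear for $e'=1$. For $e'\ge2$ it follows from the bound just given, unless $d'=e'-1$. In that case a family of dimension $2e'-1$ would contain a product $T\times T'$, where $T$ and $T'$ are positive-dimensional families of subschemes of lengths $e'-1$ and $e'$. But then every member of $T'$ would equal the scheme-theoretic union of two fixed distinct members of $T$. This is absurd, and the claim follows.

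If $p$ is allowed to move along the line, a local piece of length $e'$ therefore depends on at most $2e'-1$ parameters. By Theorem \ref{smooth}, pairs on the smooth locus whose larger member has length $e''$ depend on $2e''$ parameters. Adding over the pieces gives the lemma.
\end{proof}

\begin{theorem}\label{nonnormal}
Every pair $Z\subset W$ supported at a normal crossing point or a pinch point of a surface is smoothable.
\end{theorem}

\begin{proof}
By Lemma \ref{local} we may assume that the pair, of lengths $d\le e$, lies at the origin of $X_0$. In $\Hilb^{d,e}(\A^3)\times\A^1$ consider the points $(Z'\subset W',t)$ with $t\ne0$ and with $W'$ a reduced subscheme of the smooth locus of $X_t$. Their closure $M$ is irreducible of dimension $2e+1$.

By Theorem \ref{main}, $(Z\subset W,t)\in M$ for all $t\ne0$, and hence also for $t=0$. The fiber of $M$ over $t=0$ lies in $\Hilb^{d,e}(X_0)$, and each of its components has dimension $2e$. By Lemma \ref{boundary}, a general point of such a component is supported on the smooth locus of $X_0$, so it is smoothable by Theorem \ref{smooth}. Therefore every point of the fiber is smoothable on $X_0$.
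\end{proof}

\section{More general surface singularities}

\subsection{The converse}
We construct a non-smoothable pair at every remaining singularity. There are three cases: points that are not Cohen--Macaulay, points of multiplicity at least $3$, and the remaining double points.

\begin{prop}\label{notcm}
If a surface $X$ is not Cohen--Macaulay at $p$, then the subscheme $W$ cut out at $p$ by any system of parameters is not smoothable.
\end{prop}

\begin{proof}
Let $\mathfrak{q}\subset\OO_{X,p}$ be the parameter ideal and let $e$ be its colength. Let $\mathcal{G}$ be the direct image of the structure sheaf of the normalization of $X$. Then $\mathcal{G}_p$ is a maximal Cohen--Macaulay module of rank one, so $\len(\mathcal{G}_p/\mathfrak{q}\mathcal{G}_p)$ is the Hilbert--Samuel multiplicity of $\mathfrak{q}$. Since $\OO_{X,p}$ is not Cohen--Macaulay, this multiplicity is less than $e$ (\cite[Section 4.7]{BH}).

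On the other hand, the function $W'\mapsto\len(\mathcal{G}\otimes\OO_{W'})$ is upper semicontinuous on $\Hilb^e(X)$, and it equals $e$ on subschemes of the smooth locus. So it is at least $e$ on every smoothable subscheme.
\end{proof}

The next count is Iarrobino's (\cite{I72}), applied in several consecutive degrees. For $\ell=1$ compare \cite{MP13}.

\begin{lemma}\label{grassmann}
Let $p$ be a point of multiplicity $\mu$ on a surface. If $\ell\mu>4$, then for suitable lengths $d_1<\dots<d_\ell$ the chains supported at $p$ form a family of dimension greater than $2d_\ell$.
\end{lemma}

\begin{proof}
Let $\m$ be the maximal ideal at $p$, so that $\dim\m^k/\m^{k+1}=\mu k+O(1)$. A subspace of $\m^k/\m^{k+1}$ of half the dimension, rounded down, gives an ideal between $\m^{k+1}$ and $\m^k$. These ideals have colength $\mu k^2/2+O(k)$ and form a Grassmannian of dimension $\mu^2k^2/4+O(k)$. Independent choices in the degrees $k,\dots,k+\ell-1$ are automatically nested. They give a family of dimension $\ell\mu^2k^2/4+O(k)$, whereas $2d_\ell=\mu k^2+O(k)$.
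\end{proof}

For pairs on a double point we have $\ell\mu=4$, and the count just fails. We replace it by a weighted version. Give $x,y,z$ the positive integer degrees $1,a,b$, and let
\[
A=\C[[x,y,z]]/(z^2-g(x,y)),
\]
where every monomial of $g$ has degree at least $2b$. Put $\mathcal{B}=\{y^i,\ y^iz: i\ge0\}$. The monomials $x^tw$ with $t\ge0$ and $w\in\mathcal{B}$ form a topological basis of $A$. Let $F_k$ be the closed span of those of degree at least $k$. The assumption on $g$ gives $F_kF_l\subset F_{k+l}$, and $\dim A/F_k=k^2/a+O(k)$.

\begin{prop}\label{weighted}
Let $s=a+b$ and $k=sm$, with $m\ge1$. There is a family of ideals $F_{k+s}\subset K\subset F_k$, all of the same colength, whose dimension is at least
\[
\frac{2b}{a+b}\cdot\frac{k^2}{a}-O(k).
\]
\end{prop}

\begin{proof}
For $w\in\mathcal{B}$ of degree $j$, define
\[
\lambda(w)=\min\bigl(\lfloor j/m\rfloor,\,s-1\bigr),\qquad D(w)=\max\bigl(j,\,k+\lambda(w)\bigr),\qquad \nu(w)=D(w)-j .
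\]
As functions of $j$, the number $D$ is non-decreasing and $\nu$ is non-increasing. Call $x^tw$ \emph{standard} if $t<\nu(w)$. All monomials of degree less than $k$ are standard, and no monomial of degree at least $k+s$ is. For $0\le h\le s$, let $N_h$ be the number of pairs $(w,\sigma)$ in which $w\in\mathcal{B}$ and $\sigma$ is a standard monomial with $\deg\sigma\ge D(w)+h$.

Take a parameter $c_{w,\sigma}$ for each of the $N_0$ pairs with $h=0$, and put
\[
f_w=x^{\nu(w)}w+\sum_\sigma c_{w,\sigma}\,\sigma,\qquad K_c=F_{k+s}+\operatorname{span}_\C\{x^tf_w: t\ge0,\ w\in\mathcal{B}\}.
\]
Then $F_{k+s}\subset K_c\subset F_k$. If $\sigma=x^{t'}w'$ occurs in $f_w$, then $D(w')>\deg\sigma\ge D(w)$, and so $\deg w'>\deg w$. Order the monomials first by degree and then by the degree of their factor in $\mathcal{B}$. Modulo $F_{k+s}$, the standard monomials and the $x^tf_w$ with $t+D(w)<k+s$ arise from the monomial basis by a unitriangular change of basis. This has three consequences.
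\begin{itemize}
\item The standard monomials form a basis of $A/K_c$.
\item The subspace $K_c$ determines $c$.
\item The class in $A/K_c$ of an element of $F_l$ involves only standard monomials of degree at least $l$, with coefficients that are polynomial in $c$.
\end{itemize}

The subspace $K_c$ is stable under $x$. So it is an ideal if and only if it contains $yf_w$ and $zf_w$ for all $w$. These elements lie in $F_{D(w)+a}$ and $F_{D(w)+b}$, so the condition amounts to at most $N_a+N_b$ polynomial equations in $c$.

The equations hold at $c=0$. Indeed, a monomial $x^tw'$ occurring in $yx^{\nu(w)}w$ or $zx^{\nu(w)}w$ satisfies $t\ge\nu(w)$ and $t+\deg w'\ge D(w)$. If $\deg w'\ge\deg w$, the first inequality gives $t\ge\nu(w')$. If $\deg w'<\deg w$, the second one does. So $x^tw'$ is not standard. It follows that the $K_c$ which are ideals form a family of dimension at least $N_0-N_a-N_b$.

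It remains to count. For each $i=0,\dots,s-1$ there are $2m/a+O(1)$ elements $w\in\mathcal{B}$ with $\deg w<k$ and $\lambda(w)=i$. Suppose $w$ and $w'$ have degree less than $k$, with $\lambda(w)=i$ and $\lambda(w')=i'$. Then exactly $\max(0,i'-i-h)$ standard monomials $x^tw'$ have degree at least $D(w)+h$. Only a bounded number of elements of $\mathcal{B}$ of degree at least $k$ contribute to $N_h$, and their total contribution is $O(m)$. Hence
\[
N_h=\frac{4m^2}{a^2}\cdot\frac{(s-h)^3-(s-h)}{6}+O(m).
\]
Since $s^3-a^3-b^3=3abs$, we get
\[
N_0-N_a-N_b=\frac{2bsm^2}{a}+O(m)=\frac{2b}{s}\cdot\frac{k^2}{a}+O(k). \qedhere
\]
\end{proof}

\begin{cor}\label{double}
If $b>a$, then for suitable $d<e$ the nested pairs of ideals of colengths $d$ and $e$ in $A$ form a family of dimension greater than $2e$.
\end{cor}

\begin{proof}
Take $K$ in the family for $m$ and $K'$ in the family for $m+1$. Then $K'\subset F_{k+s}\subset K$. These pairs depend on at least $\frac{4b}{a+b}\cdot\frac{k^2}{a}-O(k)$ parameters, while $2e=2k^2/a+O(k)$. Since $\frac{4b}{a+b}>2$, any large $m$ will do.
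\end{proof}

\begin{theorem}\label{classification}
Let $X$ be a surface. If every singular point of $X$ is a rational double point, a normal crossing point or a pinch point, then $\Hilb^{d,e}(X)$ is irreducible of dimension $2e$ for all $0\le d\le e$. Otherwise there is a constant $C$ such that $\Hilb^{d,e}(X)$ is reducible whenever $d\ge C$ and $e-d\ge C$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{local} and Theorems \ref{smooth}, \ref{main} and \ref{nonnormal}.

Now let $p$ be a singular point of any other type. It suffices to find one non-smoothable pair supported at $p$, say of lengths $d_0\le e_0$. Indeed, we can add reduced points away from $p$, either to both subschemes or only to the larger one. By Lemma \ref{local} this gives non-smoothable pairs whenever $d\ge d_0$ and $e-d\ge e_0-d_0$.

If $X$ is not Cohen--Macaulay at $p$, Proposition \ref{notcm} gives such a pair with $d_0=0$. If the multiplicity at $p$ is at least $3$, Lemma \ref{grassmann} gives a family of pairs too large to lie in the smoothable locus.

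In the remaining case $p$ is a Cohen--Macaulay point of multiplicity $2$. Its embedding dimension is $3$ by Abhyankar's inequality (\cite{A67}). Hence $\widehat{\OO}_{X,p}\cong\C[[x,y,z]]/(z^2-g(x,y))$ with $\ord g\ge2$. Unit factors of $g$ can be absorbed into $z$. We run through the usual classification (see \cite[II.8]{BHPV} for reduced $g$).
\begin{itemize}
\item If $\ord g=2$, we may assume that $g=y^2+c(x)$. Then $p$ is of type $A_n$ if $c\ne0$, and it is a normal crossing point if $c=0$.
\item If $\ord g=3$ and the cubic part of $g$ is not a cube, a simple linear factor of it lifts to a factor of $g$. We may then assume that $g=x(y^2+c(x))$. So $p$ is of type $D_n$ if $c\ne0$, and it is a pinch point if $c=0$.
\item If $\ord g=3$ and the cubic part is a cube, we may assume that $g=y^3+c_1(x)y+c_0(x)$ with $\ord c_1\ge3$ and $\ord c_0\ge4$. Then $p$ is of type $E_6$, $E_7$ or $E_8$, unless $\ord c_1\ge4$ and $\ord c_0\ge6$.
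\end{itemize}
By the choice of $p$, either we are in the exceptional case of the last item, or $\ord g\ge4$. Corollary \ref{double} applies with $(a,b)=(2,3)$ in the first case and with $(a,b)=(1,2)$ in the second. In both cases we obtain a non-smoothable pair supported at $p$.
\end{proof}

\begin{cor}\label{triples}
For every singular surface $X$, some $\Hilb^{d_1,d_2,d_3}(X)$ is reducible.
\end{cor}

\begin{proof}
If $X$ is not Cohen--Macaulay, use Proposition \ref{notcm} and Lemma \ref{local}. Otherwise a singular point has multiplicity $\mu\ge2$, and Lemma \ref{grassmann} applies with $\ell=3$.
\end{proof}

\subsection{Single subschemes}
Ordinary triple and quadruple points carry families of pairs of dimension greater than $2e$, by Lemma \ref{grassmann}. We finish by showing that they carry no such families of single subschemes.

For $f\in\C[[x,y,z]]$, let $h_e(f)$ be the dimension of the projective scheme of ideals of colength $e$ that contain $f$. All these ideals contain $\m^e$, where $\m=(x,y,z)$. So $h_e$ is an upper semicontinuous function of $f$ modulo $\m^e$. It does not change under coordinate changes or scaling of $f$, and $h_e(f)\le h_e(ff')$ for every $f'$.

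\begin{prop}\label{x2y2}
For $e\ge1$ we have $h_e(x^2y^2)\le2e-1$.
\end{prop}

\begin{proof}
Put $S=\C[x,y,z]/\m^e$. Let $G$ be the $S[t]$-module with generators $g_1,g_2$ and relations $xy\,g_1=t\,g_2$ and $xy\,g_2=0$. Let $Q\to\A^1$ be the relative Quot scheme of its quotients of length $e$. It is projective over $\A^1$.

For $t\ne0$ we have $G_t\cong S/(x^2y^2)$, so $\dim Q_t=h_e(x^2y^2)$. For $t=0$ we have $G_0=(S/(xy))^{\oplus2}$. Modulo $\m^e$, the equation $xy$ agrees with that of the rational double point $xy=z^{e+1}$. Hence $\dim Q_0\le2e$ by Corollary \ref{punctual}.

Let $\phi$ be the endomorphism of $G$ with $\phi(g_1)=g_2$ and $\phi(g_2)=0$. For $t\ne0$ it is multiplication by $xy/t$, so it preserves every submodule of $G_t$. Therefore it also preserves every submodule of $G_0$ that is a limit of these.

Suppose that $h_e(x^2y^2)\ge2e$. Then the limits include a whole component $T$ of $Q_0$ of dimension $2e$. The connected group $\mathrm{GL}_2(\C)$ acts on $Q_0$, so it preserves $T$. Each submodule in $T$ is therefore stable under all conjugates of $\phi$, and these generate the algebra of $2\times2$ matrices. Such a submodule has the form $I\oplus I$ with $I$ of colength $e/2$. By Corollary \ref{punctual} we get $\dim T\le e/2$, a contradiction.
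\end{proof}

\begin{theorem}\label{ordinary}
Let $X$ be a surface with only ordinary hypersurface singularities. Then $\dim\Hilb^e(X)=2e$ for all $e$ if and only if all the multiplicities are at most $4$. In that case the smoothable component is the only component of dimension $2e$.
\end{theorem}

\begin{proof}
A point of multiplicity at least $5$ is excluded by Lemma \ref{grassmann} with $\ell=1$.

Let $f$ be the equation of an ordinary point of multiplicity $\mu\le4$, and let $F$ be its leading form. We can choose linear coordinates so that $F(x,y,0)$ divides $x^2y^2$. To do so, take for $z=0$ a secant line if $\mu=2$, a non-inflectional tangent if $\mu=3$, and a bitangent with two distinct points of contact if $\mu=4$. The last exists because a smooth quartic has $28$ bitangents and at most $12$ hyperflexes.

As $t\to0$, the series $t^{-\mu}f(tx,ty,tz)$ tends to $F$, and $F(x,y,tz)$ tends to $F(x,y,0)$. By semicontinuity and Proposition \ref{x2y2},
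\[
h_k(f)\le h_k(F)\le h_k(F(x,y,0))\le h_k(x^2y^2)\le2k-1\qquad(k\ge1).
\]
The singular points of $X$ are isolated. Adding over local pieces, we see that the subschemes of length $e\ge1$ which meet the singular locus form a set of dimension at most $2e-1$. All other subschemes are smoothable.
\end{proof}

Theorem \ref{ordinary} does not exclude components of dimension less than $2e$, and we make no claim about the irreducibility of $\Hilb^e(X)$ for these surfaces.

\end{document}
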